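\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{A posteriori KAM theory for exact symplectic maps: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

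\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the \emph{a posteriori} KAM theorem of Figueras, Haro and Luque on analytic Lagrangian invariant tori of exact symplectic maps. The hypotheses, the conclusions and the exponents are those of the original theorem, and both constants are given by one closed formula. The proof uses the flux between a torus and its image. This 1-form has average exactly zero, and the solution of its cohomological equation is both the normal part of the Newton correction and a primitive of the Lagrangian defect. Transversal planes are chosen once and never updated, so no symplectic frame and no reducibility estimate have to be carried along the iteration.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Kolmogorov~\cite{Kol}, Arnold~\cite{Arn} and Moser~\cite{Mos} says that non-degenerate invariant tori with Diophantine frequencies survive small perturbations. Short proofs are available when the system is given in action-angle variables, or in model problems: see F\'ejoz~\cite{Fej} and P\"oschel~\cite{Pos}. For Hamiltonian flows and in Sobolev regularity, Alazard and Shao~\cite{AS} replace the iteration by paradifferential calculus.

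In applications one often has neither such variables nor a small parameter, but only a torus that almost solves the invariance equation. De la Llave, Gonz\'alez, Jorba and Villanueva~\cite{LGJV} proved that there is then a true invariant torus nearby. Figueras, Haro and Luque~\cite{FHL} gave a version with explicit constants, for an arbitrary exact symplectic form and an arbitrary transversal bundle, and based their computer assisted proofs on it (see also Chapter~4 of~\cite{HCFLM}).

These proofs rest on \emph{automatic reducibility}. At every step one builds a frame along the current torus. A cohomological equation shows that the torus is almost Lagrangian. One deduces that the frame is almost symplectic and, block by block, that it almost triangularizes the linearized map. A separate second order computation shows that a certain average can be neglected. Two more cohomological equations give the correction, and then every ingredient of the frame is compared with its predecessor. Villanueva~\cite{V17,V18}, and Figueras and Haro~\cite{FH} for flows, obtain a weaker smallness condition by means of a more elaborate step.

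The purpose of this paper is to prove the theorem of~\cite{FHL} without most of this apparatus. Two observations make this possible.

The first is that the flux $\beta$ of the straight homotopy from the shifted torus to the image torus has average exactly zero. We use it as the right-hand side of the first cohomological equation. The solution gives the normal correction, and its curl is exactly the Lagrangian defect. Thus there is no average to discard and no third cohomological equation.

The second is that the correction does not require a symplectic frame. It only requires a splitting into tangent and transversal directions, and the transversal planes of the \emph{initial} torus serve for all tori in a fixed $C^1$ ball. Non-degeneracy is therefore checked once, outside the iteration. The new error is given by an exact formula whose terms are visibly quadratic, and the induction only records that the torus stays in the ball and that the error decreases geometrically.

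Several ingredients are borrowed. The general scheme, a Newton method with an approximate inverse~\cite{Zeh} that corrects first the normal and then the tangent component, is that of~\cite{SZ,LGJV,FHL}. The homotopy formula for the flux is classical~\cite{MS}. For flows, the normal component of the error already has zero average and controls the Lagrangian defect (see~\cite{BB,V17,HL,FH}, and compare~\cite{V18} for maps); the form $\beta$ is the discrete time counterpart of that component. That a geometric rate of convergence is enough is an idea of R\"ussmann, presented in~\cite{Pos}, and the small divisor estimate is also his~\cite{Rus}. Our contribution is the way in which the flux and the fixed transversal planes are combined to shorten the proof.

The paper is organized as follows:
\begin{itemize}
\item In Section~\ref{sec:KAM} we fix the geometric setting (Section~\ref{ssec:geom}) and the norms (Section~\ref{ssec:norms}), state the theorem (Section~\ref{ssec:statement}) and prove it (Section~\ref{ssec:proof}).
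\item In Section~\ref{sec:div} we reproduce the short proof of R\"ussmann's estimate, so that no result of KAM theory is used without proof.
\end{itemize}

\section{The KAM theorem for exact symplectic maps}\label{sec:KAM}

\subsection{Geometric setting}\label{ssec:geom}

Let $\TT^n=\RR^n/\ZZ^n$ and let $\cA\subset\TT^n\times\RR^n$ be an open annulus with an exact symplectic form $\dd\alpha$. We write $a(z)$ for the column of coefficients of $\alpha$, so that $\dd\alpha$ has the antisymmetric matrix $\Omega=\D a^\top-\D a$. Throughout, $\D u^\top$ means $(\D u)^\top$. A map $F:\cA\to\cA$ is \emph{exact symplectic} if there is a function $S:\cA\to\RR$ such that
\begin{equation}\label{eq:exact}
\D F^\top(a\circ F)=a+\nabla S .
\end{equation}
In that case
\begin{equation}\label{eq:sympl}
\D F^\top(\Omega\circ F)\,\D F=\Omega .
\end{equation}
We work with fixed lifts to $\RR^{2n}$. The map $F$ is \emph{homotopic to the identity} if $F(x,y)-(x,0)$ is periodic in $x$. A map $H:\TT^n\to\cA$ is \emph{homotopic to the zero section} if $H(\theta)-(\theta,0)$ is periodic.

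Fix $\omega\in\RR^n$ and write $u^+(\theta)=u(\theta+\omega)$. To such a map $H$ we attach the periodic functions
\[
E_H=F\circ H-H^+,\qquad M_H=\D F\circ H,\qquad W_H=-\D H^\top(\Omega\circ H),\qquad G_H=W_H\,\D H .
\]
The torus is \emph{invariant with frequency $\omega$} if $E_H=0$, and \emph{Lagrangian} if $G_H=0$. For a periodic function $u$ with values in $\CC^n$ we put $\curl u=\D u-\D u^\top$. A curl has zero average, and the curl of a gradient vanishes.

\subsection{Norms and cohomological equations}\label{ssec:norms}

We use the norms of~\cite{FHL}. Let $\TT^n_r=\{\theta\in\CC^n/\ZZ^n: |\mathrm{Im}\,\theta_i|<r \text{ for all } i\}$. For a matrix or a column $X$ of analytic functions on $\TT_r^n$ we set
\[
\|X\|_r=\max_i\sum_j\sup_{\TT^n_r}|X_{ij}| .
\]
This norm is submultiplicative and invariant under $X\mapsto X^+$. For constant matrices and vectors it is written $|\cdot|$, and distances refer to it. The norm $\|\cdot\|_\cB$ on a complex domain $\cB$ is defined in the same way; in $\|\D^2F\|_\cB$ and $\|\D\Omega\|_\cB$ one sums over all indices but the first. For a column $u$ we also set
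\[
\|u\|_{1,r}=\max\{\|u\|_r,\ \|\D u\|_r,\ \|\D u^\top\|_r\}.
\]

The vector $\omega$ is \emph{$(\gamma,\tau)$-Diophantine}, with $\gamma>0$ and $\tau\ge n$, if $|k\cdot\omega-m|\ge\gamma|k|_1^{-\tau}$ for all $k\in\ZZ^n\setminus\{0\}$ and $m\in\ZZ$. This forces $\gamma\le1/2$. Let $\avg{u}$ be the average of $u$ over $\TT^n$, let $\cL u=u-u^+$, and let $\cR u$ be the unique zero-average solution of $\cL(\cR u)=u-\avg{u}$.

A single number will measure both the small divisors and the derivatives. For $0<\delta\le1$ put
\[
\mu=\mu(\delta)=\frac{c_R}{\gamma\delta^\tau},\qquad c_R=\sqrt{2^n\,\Gamma(2\tau+1)}\ \ge n .
\]
Then $\mu\ge 2n/\delta\ge2$. If $\delta<r$ and the column $u$ has at most $2n$ entries, Lemma~\ref{lem:russ} and Cauchy's inequality give, respectively,
\begin{equation}\label{eq:loss}
\|\cR u\|_{r-\delta}\le\mu\|u\|_r,\qquad \|u\|_{1,r-\delta}\le\mu\|u\|_r .
\end{equation}

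\subsection{Statement of the theorem}\label{ssec:statement}

The following is the theorem of~\cite[Section~2.3]{FHL}, with new formulas for its two constants.

\begin{theorem}\label{thm:KAM}
Let $F:\cA\to\cA$ be exact symplectic and homotopic to the identity. Suppose that:
\begin{itemize}
\item[$H_1$] $F$, $a$ and $\Omega$ are real analytic and extend to a complex neighbourhood $\cB$ of $\cA$, where
\[
\|\D F\|_\cB\le c_{\D F},\quad \|\D^2F\|_\cB\le c_{\D^2F},\quad \|\Omega\|_\cB\le c_\Omega,\quad \|\D\Omega\|_\cB\le c_{\D\Omega}.
\]
\item[$H_2$] $K:\TT^n\to\cA$ is homotopic to the zero section and extends analytically to $\TT^n_\rho$, with values in $\cB$ and
\[
\|\D K\|_\rho<\sigma_{\D K},\qquad \|\D K^\top\|_\rho<\sigma_{\D K^\top},\qquad \dist(K(\TT^n_\rho),\partial\cB)>0 .
\]
\item[$H_3$] $N_0:\TT^n\to\RR^{2n\times n}$ extends analytically to $\TT^n_\rho$, the matrix $B=-(\D K^\top(\Omega\circ K)N_0)^{-1}$ exists there, and
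\[
\|N_0\|_\rho\le c_{N_0},\quad \|N_0^\top\|_\rho\le c_{N_0^\top},\quad \|N_0^\top(\Omega\circ K)N_0\|_\rho\le c_{N_0^\top\Omega N_0},\quad \|B\|_\rho<\sigma_B .
\]
\item[$H_4$] The torsion $T=V^+M_KN$ satisfies $|\avg{T}^{-1}|<\sigma_T$, where
\[
A=-\tfrac12B^\top N_0^\top(\Omega\circ K)N_0B,\qquad N=\D K\,A+N_0B,\qquad V=N^\top(\Omega\circ K).
\]
\item[$H_5$] $\omega$ is $(\gamma,\tau)$-Diophantine, with $\gamma>0$ and $\tau\ge n$.
\end{itemize}
Let $c\ge10$ be such that $c/2$ is an upper bound of all the numbers
\begin{equation}\label{eq:c}
\begin{gathered}
c_{\D F},\quad c_{\D^2F},\quad \sigma_{\D K},\quad \sigma_T,\quad (c_\Omega+c_{\D\Omega})(1+\sigma_{\D K^\top}),\quad \|A\|_\rho,\quad \|N\|_\rho,\quad \|V\|_\rho,\\
(\sigma_{\D K}-\|\D K\|_\rho)^{-1},\quad (\sigma_{\D K^\top}-\|\D K^\top\|_\rho)^{-1},\quad \dist(K(\TT^n_\rho),\partial\cB)^{-1}.
\end{gathered}
\end{equation}
Given any $0<\rho_\infty<\rho$, define
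\begin{equation}\label{eq:constants}
\fC_2=c^{10}c_R^2\left(\frac{22\,\rho}{\min\{1,\rho-\rho_\infty\}}\right)^{2\tau},\qquad \fC_1=\fC_2^2 .
\end{equation}
If the error $E=F\circ K-K^+$ satisfies
\begin{equation}\label{eq:small}
\frac{\fC_1\|E\|_\rho}{\gamma^4\rho^{4\tau}}<1,
\end{equation}
then there is a Lagrangian embedding $K_\infty$, homotopic to the zero section and real analytic on $\TT^n_{\rho_\infty}$, such that $F\circ K_\infty=K_\infty^+$ and
\begin{equation}\label{eq:concl}
\|\D K_\infty\|_{\rho_\infty}<\sigma_{\D K},\qquad \|\D K_\infty^\top\|_{\rho_\infty}<\sigma_{\D K^\top},\qquad \dist(K_\infty(\TT^n_{\rho_\infty}),\partial\cB)>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
\|K_\infty-K\|_{\rho_\infty}\le\frac{\fC_2\|E\|_\rho}{\gamma^2\rho^{2\tau}},
\end{equation}
and this inequality is strict unless $E=0$.
\end{theorem}

\begin{remark}
As in~\cite{FHL}, the constants can be taken polynomial in the data. Indeed, with $c_A=\frac n2c_{N_0^\top\Omega N_0}\sigma_B^2$ we have
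\[
\|A\|_\rho\le c_A,\qquad \|N\|_\rho\le\sigma_{\D K}c_A+c_{N_0}\sigma_B,\qquad \|V\|_\rho\le(c_A\sigma_{\D K^\top}+n\sigma_Bc_{N_0^\top})c_\Omega ,
\]
and one may take for $c$ ten plus twice the sum of the resulting bounds for~\eqref{eq:c}. Unlike those of~\cite{FHL}, the constants do not involve bounds for $\D a$ and $\D^2a$, nor the margins $\sigma_B-\|B\|_\rho$ and $\sigma_T-|\avg{T}^{-1}|$. On the other hand, we have made no attempt to make them numerically small, and we do not claim that they can replace the tuned values used in the computations of that paper.
\end{remark}

\begin{remark}
Since only the distance to $\partial\cB$ is controlled, here as in~\cite{FHL}, the real points of $\cB$ are counted as points of $\cA$. If $\cA$ is smaller, the conclusion refers to the extension of $F$ and the proof is unaffected. It only uses tori $H$ joined to $K$ by short segments. Along these, \eqref{eq:sympl} persists by analytic continuation, so $H^*(F^*\alpha-\alpha)$ is closed, and it is exact by homotopy invariance of periods.
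\end{remark}

\subsection{Proof of the theorem}\label{ssec:proof}

Put $\kappa=c^{-7}$. For $0<r\le\rho$, we call a real analytic map $H$ \emph{admissible on $\TT^n_r$} if $H-K$ is periodic and
\[
\|H-K\|_{1,r}\le\kappa .
\]
Since $2\kappa<2/c$, the second line of~\eqref{eq:c} shows that an admissible map satisfies the three inequalities~\eqref{eq:concl} on $\TT_r^n$. It also shows that the closed balls of radius $2\kappa$ centred on $K(\TT^n_\rho)$ lie in $\cB$. Every segment used below lies in one of these balls. If $H$ is admissible and $\|u\|_{1,r}\le\kappa$, then the first line of~\eqref{eq:c} and the mean value inequality give
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\D H\|_r,\ \|M_H\|_r,\ \|W_H\|_r\le\tfrac c2,\\
\|M_{H+u}-M_H\|_r,\ \|W_{H+u}-W_H\|_r\le\tfrac c2\|u\|_{1,r}.
\end{gathered}
\end{equation}
For the last bound, write $W_H-W_{H+u}=\D u^\top\Omega(H+u)+\D H^\top(\Omega(H+u)-\Omega(H))$. By shift invariance, \eqref{eq:basic} also holds with $H^+$ in place of $H$.

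\begin{lemma}[Iterative Lemma]\label{lem:step}
Let $0<\delta\le1$ and $3\delta<r\le\rho$, and assume that $\|G_K\|_r\le\kappa$. Let $H$ be admissible on $\TT^n_r$, with $\|E_H\|_r\le\eps$ and $c^{20}\mu^4\eps\le1$. Then there is a real analytic periodic function $\Delta$ such that
\[
\|\Delta\|_{r-3\delta}\le2c^9\mu^2\eps,\qquad \|E_{H+\Delta}\|_{r-3\delta}\le c^{20}\mu^4\eps^2 .
\]
\end{lemma}

The proof needs two auxiliary lemmas. The first is the only place where we use that $F$ is exact symplectic.

\begin{lemma}[Flux]\label{lem:flux}
Let $0<\delta\le1$ and $3\delta<r\le\rho$, and let $H$ be admissible on $\TT^n_r$ with $\|E_H\|_r\le\eps\le\kappa/\mu$. For $0\le t\le1$ define
\[
H_t=H^++tE_H,\qquad W_t=W_{H_t},\qquad \beta=\int_0^1W_tE_H\,\dd t .
\]
Then
\begin{gather}
W_0=W_H^+,\qquad W_1M_H=W_H,\qquad \avg{\beta}=0,\qquad G_H=\curl\cR\beta, \label{eq:fluxid}\\
\|W_t-W_0\|_{r-\delta}\le c\mu\eps,\qquad \|\cR\beta\|_{r-2\delta}\le c\mu\eps,\qquad \|G_H\|_{r-3\delta}\le2c\mu^2\eps . \label{eq:fluxest}
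\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:loss} we have $\|tE_H\|_{1,r-\delta}\le\mu\eps\le\kappa$. So~\eqref{eq:basic} gives the first bound in~\eqref{eq:fluxest}, and hence $\|\beta\|_{r-\delta}\le c\eps$. The other two bounds follow from~\eqref{eq:loss} once~\eqref{eq:fluxid} is proved. By analyticity, it is enough to check~\eqref{eq:fluxid} for real $\theta$.

The first two identities follow from $H_0=H^+$, $H_1=F\circ H$ and~\eqref{eq:sympl}. Let $p=\D H^\top a(H)$ and $p_t=\D H_t^\top a(H_t)$ be the columns of coefficients of $H^*\alpha$ and $H_t^*\alpha$. From $\Omega=\D a^\top-\D a$ we get
\[
\curl p=G_H,\qquad \partial_tp_t=W_tE_H+\nabla\big(E_H^\top a(H_t)\big).
\]
Also $p_0=p^+$, and $p_1=p+\nabla(S\circ H)$ by~\eqref{eq:exact}. Integrating over $t$, we find
\[
\cL p=\beta+\nabla f\qquad\text{for a periodic function } f .
\]
Taking averages gives $\avg{\beta}=0$. Taking curls gives $\cL(G_H-\curl\cR\beta)=0$. The function in parentheses is a curl, so it has zero average, and therefore it vanishes.
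\end{proof}

The second lemma is linear algebra. It says that the planes spanned by $N$ work for every admissible torus.

\begin{lemma}[Splitting]\label{lem:split}
Assume that $\|G_K\|_r\le\kappa$, and let $H$ be admissible on $\TT^n_r$. Then there are real analytic matrices $N_H$ and $V_H$ on $\TT^n_r$, of sizes $2n\times n$ and $n\times2n$, such that
\begin{equation}\label{eq:split}
V_H\D H=I,\qquad V_HN_H=0,\qquad W_HN_H=I .
\end{equation}
With $T_H=V_H^+M_HN_H$, the norms $\|N_H\|_r$, $\|V_H\|_r$ and $|\avg{T_H}^{-1}|$ are at most $c$. At every point,
\begin{equation}\label{eq:kernel}
V_Hv=0\quad\Longrightarrow\quad v=N_HW_Hv .
\end{equation}
\end{lemma}

\begin{proof}
Consider the square matrices
\[
X_H=\begin{pmatrix}V\\W_H\end{pmatrix},\qquad Z_H=X_H\begin{pmatrix}\D H&N\end{pmatrix}.
\]
Let $Y=N_0B$. The definitions of $B$ and $A$ give $W_KY=I=Y^\top\Omega(K)\D K$ and $Y^\top\Omega(K)Y=-2A$, so $A^\top=-A$. Substituting $N=\D K\,A+Y$ and $V=AW_K+Y^\top\Omega(K)$, we obtain
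\[
Z_K-I=\begin{pmatrix}A\\I\end{pmatrix}G_K\begin{pmatrix}I&A\end{pmatrix}.
\]
Hence $\|Z_K-I\|_r\le\frac c2(1+\frac c2)\kappa$. By~\eqref{eq:basic}, $\|Z_H-Z_K\|_r\le\frac c2(c+1)\kappa$. So $Z_H$, and with it its lower right block $W_HN$, is within $c^2\kappa$ of the identity. By the Neumann series, their inverses are within $2c^2\kappa$ of the identity. Define
\[
V_H=\begin{pmatrix}I&0\end{pmatrix}Z_H^{-1}X_H,\qquad N_H=N(W_HN)^{-1}.
\]
Then~\eqref{eq:split} holds. The three factors $V_H^+$, $M_H$, $N_H$ of $T_H$ are within $c^3\kappa$ of the factors $V^+$, $M_K$, $N$ of $T$, and all six have norm at most $c$. Thus $\|T_H-T\|_r\le3c^5\kappa\le1/c$. As $|\avg{T}^{-1}|\le c/2$, it follows that $|\avg{T_H}^{-1}|\le c$.

By~\eqref{eq:split}, both $V_H$ and $N_H$ have rank $n$, and the kernel of $V_H$ is the range of $N_H$. If $v=N_Hw$, then $w=W_Hv$. This proves~\eqref{eq:kernel}.
\end{proof}

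\begin{proof}[Proof of Lemma~\ref{lem:step}]
Both auxiliary lemmas apply. We take
\[
\Delta=\D H\,\xi+N_H\eta,\qquad \eta=\eta_0-\cR\beta,\qquad \xi=-\cR\big(V_H^+E_H+T_H\eta\big),
\]
where the constant $\eta_0=\avg{T_H}^{-1}\avg{T_H\cR\beta-V_H^+E_H}$ makes the average of $V_H^+E_H+T_H\eta$ vanish. Since also $\avg{\beta}=0$, we have exactly
\begin{equation}\label{eq:coho}
\cL\eta=-\beta,\qquad \cL\xi=-V_H^+E_H-T_H\eta .
\end{equation}
Using~\eqref{eq:loss}, \eqref{eq:fluxest} and $\|T_H\|_r\le c^3$, we get in turn
\begin{equation}\label{eq:sizes}
\|\eta\|_{r-2\delta}\le2c^5\mu\eps,\quad \|\cL\xi\|_{r-2\delta}\le3c^8\mu\eps,\quad \|\xi\|_{r-3\delta}\le3c^8\mu^2\eps,\quad \|\Delta\|_{r-3\delta}\le2c^9\mu^2\eps .
\end{equation}
In particular $\|\Delta\|_{r-3\delta}\le\kappa$, so the Taylor remainder $Q=F(H+\Delta)-F(H)-M_H\Delta$ is defined.

Differentiating the definition of $E_H$ gives $M_H\D H=\D H^++\D E_H$. Therefore
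\[
E_{H+\Delta}=Q+\D E_H\,\xi+v,\qquad v=E_H+M_HN_H\eta-N_H^+\eta^++\D H^+\cL\xi .
\]
By~\eqref{eq:split} and~\eqref{eq:coho} we have $V_H^+v=V_H^+E_H+T_H\eta+\cL\xi=0$. Hence~\eqref{eq:kernel} gives $v=N_H^+W_0v$, where
\[
W_0v=W_0E_H+W_0M_HN_H\eta-\eta^++G_H^+\cL\xi .
\]
Now $W_1M_HN_H=W_HN_H=I$, so that $\eta^+=\eta+\beta=W_1M_HN_H\eta+\int_0^1W_tE_H\,\dd t$. We arrive at the identity
\begin{equation}\label{eq:newerror}
\boxed{\;E_{H+\Delta}=Q+\D E_H\,\xi+N_H^+\Big[\int_0^1(W_0-W_t)E_H\,\dd t+(W_0-W_1)M_HN_H\eta+G_H^+\cL\xi\Big].\;}
\end{equation}
Each of its five terms is quadratic in $\eps$. By Taylor's formula, $\|Q\|_{r-3\delta}\le\frac c4\|\Delta\|_{r-3\delta}^2$. With~\eqref{eq:loss}, \eqref{eq:fluxest} and~\eqref{eq:sizes}, taking the terms in order,
\[
\|E_{H+\Delta}\|_{r-3\delta}\le\big(c^{19}\mu^4+3c^8\mu^3+c^2\mu+2c^9\mu^2+6c^{10}\mu^3\big)\eps^2\le c^{20}\mu^4\eps^2 . \qedhere
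\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KAM}]
For $s\ge0$ put
\[
\delta_s=\frac{\min\{1,\rho-\rho_\infty\}}{11\cdot2^s},\qquad r_s=\rho_\infty+8\delta_s,\qquad \mu_s=\mu(\delta_s)=2^{\tau s}\mu_0,\qquad \eps_s=2^{-4\tau s}\|E\|_\rho .
\]
Then $r_{s+1}=r_s-4\delta_s$ and $r_0\le\rho-3\delta_0$. The product $\mu_s^4\eps_s$ does not depend on $s$, and condition~\eqref{eq:small} says precisely that
\begin{equation}\label{eq:rate}
c^{20}\mu_s^4\eps_s<2^{-4\tau}.
\end{equation}
Lemma~\ref{lem:flux}, applied to $K$ on $\TT^n_\rho$ with $\delta=\delta_0$, gives $\|G_K\|_{r_0}\le2c\mu_0^2\eps_0\le\kappa$.

Starting from $K_0=K$, we construct maps $K_s$, admissible on $\TT^n_{r_s}$, with $\|E_{K_s}\|_{r_s}\le\eps_s$. Given $K_s$, let $\Delta_s$ be the correction provided by Lemma~\ref{lem:step} with $r=r_s$, $\delta=\delta_s$ and $\eps=\eps_s$, and set $K_{s+1}=K_s+\Delta_s$. By~\eqref{eq:rate}, the new error is at most $2^{-4\tau}\eps_s=\eps_{s+1}$. By~\eqref{eq:loss},
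\[
\|K_{s+1}-K\|_{1,r_{s+1}}\le\sum_{j=0}^s\|\Delta_j\|_{1,r_{j+1}}\le\sum_{j=0}^\infty2c^9\mu_j^3\eps_j\le4c^9\mu_0^3\eps_0\le\kappa .
\]
So $K_{s+1}$ is admissible on $\TT^n_{r_{s+1}}$, and the induction is complete.

The same estimate shows that $\sum_s\Delta_s$ converges in the norm $\|\cdot\|_{1,\rho_\infty}$. The map $K_\infty=K+\sum_s\Delta_s$ is admissible on $\TT^n_{\rho_\infty}$, so it is homotopic to the zero section and satisfies~\eqref{eq:concl}. It is invariant because $\eps_s\to0$. Inequality~\eqref{eq:close}, strict if $E\neq0$, follows from
\[
\|K_\infty-K\|_{\rho_\infty}\le\sum_{s=0}^\infty2c^9\mu_s^2\eps_s\le4c^9\mu_0^2\eps_0,\qquad \frac{\fC_2}{\gamma^2\rho^{2\tau}}=4^\tau c^{10}\mu_0^2 .
\]
The map $K_\infty$ is Lagrangian by Lemma~\ref{lem:flux} with $\eps=0$, and it is an immersion by~\eqref{eq:split}.

It remains to see that $K_\infty$ is injective on $\TT^n$. Suppose that $K_\infty(\theta+w)-K_\infty(\theta)=(m,0)$ for some $\theta,w\in\RR^n$ and $m\in\ZZ^n$. The lift of $F$ commutes with the translation by $(m,0)$, so the same equality holds at $\theta+j\omega$ for every $j\ge0$. These points are dense in $\TT^n$, so it holds for all $\theta$. Averaging over $\theta$ gives $w=m\in\ZZ^n$. Thus $K_\infty$ is an embedding.
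\end{proof}

\section{On the small divisors}\label{sec:div}

We finish with the first inequality in~\eqref{eq:loss}. The statement and the argument are due to R\"ussmann~\cite{Rus}. It is enough to treat scalar functions.

\begin{lemma}\label{lem:russ}
Let $\omega$ be $(\gamma,\tau)$-Diophantine, and let $u$ be analytic and bounded on $\TT^n_r$. For $0<\delta<r$ we have $\|\cR u\|_{r-\delta}\le c_R\gamma^{-1}\delta^{-\tau}\|u\|_r$.
\end{lemma}

\begin{proof}
Let $d_k\in[-\frac12,\frac12)$ be congruent to $k\cdot\omega$ modulo $1$. The Fourier coefficients of $\cR u$ are $u_k/(1-\ee^{2\pi \mathrm{i}d_k})$ for $k\neq0$, and $|1-\ee^{2\pi \mathrm{i}d_k}|\ge4|d_k|$. By the Cauchy--Schwarz inequality,
\[
\|\cR u\|_{r-\delta}^2\le\frac1{16}\Big(\sum_k|u_k|^2\ee^{4\pi|k|_1r}\Big)\Big(\sum_{k\ne0}d_k^{-2}\ee^{-4\pi|k|_1\delta}\Big).
\]
Parseval's identity on the $2^n$ tori $\mathrm{Im}\,\theta=(\pm r',\dots,\pm r')$, with $r'\uparrow r$, bounds the first sum by $2^n\|u\|_r^2$.

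For real $\ell>0$, the numbers $d_k$ with $|k|_1\le\ell$, including $d_0=0$, are at mutual distance at least $\gamma(2\ell)^{-\tau}$. Hence
\[
\sum_{0<|k|_1\le\ell}d_k^{-2}\le\frac{2(2\ell)^{2\tau}}{\gamma^2}\sum_{j\ge1}\frac1{j^2}\le\frac{4(2\ell)^{2\tau}}{\gamma^2}.
\]
Writing $\ee^{-4\pi|k|_1\delta}=\int_{4\pi|k|_1\delta}^\infty\ee^{-x}\,\dd x$ and exchanging sum and integral, we bound the second sum by
\[
\frac4{\gamma^2}\int_0^\infty\Big(\frac x{2\pi\delta}\Big)^{2\tau}\ee^{-x}\,\dd x=\frac{4\,\Gamma(2\tau+1)}{\gamma^2(2\pi\delta)^{2\tau}} .
\]
The product of the two bounds gives the claim.
\end{proof}

\end{document}
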